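\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Global wave maps on $\R^{1+1}$]{A short proof of global well-posedness
for wave maps on $\R^{1+1}$ in $H^s$, $s>1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Keel and Tao that wave maps on
$\R^{1+1}$ are globally well-posed for large data in $H^s$, where $s\ge1$ for a
uniformly analytic target and $s>3/4$ for the sphere. The proof includes the
local theory, and it applies to every $s>1/2$ and every uniformly analytic
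target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,h)$ be a real-analytic Riemannian manifold of dimension $m$. We call
$\M$ \emph{uniformly analytic} if there are $r_0,\Lambda_0>0$ such that every
point is the center of an analytic chart onto the ball $|y|<r_0$ in which $h$
and $h^{-1}$ extend holomorphically to the complex ball of that radius, with
bound $\Lambda_0$.\footnote{This is the hypothesis of \cite{KT}, with the size
of the charts and the nondegeneracy of $h$ made explicit. For $s\ge1$ we need
only completeness, without which even the solutions $\phi=\gamma(t)$, with
$\gamma$ a geodesic, can fail to be global.} Compact analytic manifolds,
Euclidean spaces and hyperbolic spaces have this property.

In the null coordinates $u=x+t$, $v=x-t$, the Cauchy problem for a wave map
$\phi:\R^{1+1}\to\M$ reads
\begin{equation}\label{wm}
\phi_{uv}=-\Gamma(\phi)(\phi_u,\phi_v),\qquad \phi[0]=(f,g).
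\end{equation}
Here $\Gamma$ is the bilinear map given by the Christoffel symbols in a chart,
$\phi[t]=(\phi(t),\phi_t(t))$, and $g$ is a vector field along $f$. For the unit
sphere in $\R^{m+1}$ one can instead write
\begin{equation}\label{sphere}
\phi_{uv}=-(\phi_u\cdot\phi_v)\phi,\qquad \phi[0]=(f,g),\qquad |f|=1,\quad f\cdot g=0.
\end{equation}

We take data in $\D^s=H^s\times H^{s-1}$ with $s>1/2$, so that $f$ is
continuous. As in \cite{KT}, well-posedness means existence, uniqueness in an
auxiliary space, and continuous dependence. Our auxiliary space is the
following.

\begin{definition}\label{X-def}
For bounded open intervals $I,J$, let $X^s(I\times J)$ be the projective tensor
product $H^s(I)\,\widehat\otimes\,H^s(J)$. Its norm is
\[
\|\phi\|_{X^s}=\inf\Big\{\sum_k\|a_k\|_{H^s(I)}\|b_k\|_{H^s(J)}\ :\
\phi(u,v)=\sum_k a_k(u)b_k(v)\Big\}.
\]
A continuous map into $\M$ is in $X^s_\loc$ if it is in $X^s$, in a chart, on a
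small rectangle about each point. Convergence in $X^s_\loc$ is likewise tested
locally in charts. We define $\D^s_\loc$ in the same way.
\end{definition}

\begin{theorem}[Global well-posedness]\label{main}
Suppose that $s>1/2$ and $\M$ is uniformly analytic, or that $s\ge1$ and $\M$ is
analytic and complete. Then for all $(f,g)\in\D^s_\loc(\R)$ the problem
\eqref{wm} has a unique solution $\phi\in X^s_\loc(\R^{1+1})$. Moreover
$\phi[\cdot]\in C(\R;\D^s_\loc)$, and the solution depends continuously on the
data in both of these spaces. If the data lie in $\D^{s'}_\loc$ for some $s'>s$,
then so does $\phi[t]$ for all $t$. The same holds for \eqref{sphere} when
$s>1/2$.
\end{theorem}

In Section \ref{complements} we check that data which are in $\D^s$ on the whole
line remain so. We also show there that the solutions belong to the spaces
$H^{s,\delta}$ used in \cite{KT} and are unique in them. Thus Theorem \ref{main}
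contains the global theorem of Keel and Tao \cite[Theorem 1.3]{KT}, which covers
$s\ge1$ for uniformly analytic targets and $3/4<s<1$ for the sphere.

Let us place the result and its proof in the literature. Global existence for
regular data goes back to Gu \cite{Gu} and Ladyzhenskaya--Shubov \cite{LS}; for
finite energy see also Zhou \cite{Zhou}. Local well-posedness for all $s>1/2$ is
due to Machihara, Nakanishi and Tsugawa \cite{MNT}, and a H\"older space version
is in \cite{BLS}. Tao \cite{Tao} proved ill-posedness in $\dot H^{1/2}$. The only
earlier proof of global well-posedness in $H^s$ with $s<1$ that we know is the
one in \cite{KT}; compare the account in \cite{BJR}. To our knowledge Theorem
\ref{main} is new for $s\le3/4$, and for general targets when $s<1$.

Keel and Tao rescale the solution and prove an approximate form of Pohlmeyer's
law $\partial_v|\phi_u|_h=0$ \cite{Pohl}. This requires a commutator estimate
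for fractional integration in localized product Sobolev spaces, and a continuity
argument over finite energy data. In its corrected form their proof also takes
an estimate for $\Box^{-1}$ from \cite{MNT}. We keep their plan of making the
data small and then using an almost conserved quantity, but carry it out in
three elementary steps.
\begin{itemize}
\item Estimates in $X^s$ need only be checked on products $a(u)b(v)$, for which
$\Box^{-1}$ is explicit. So the local theory comes down to the product law on
the line (Section \ref{local}).
\item A piecewise linear change of the null coordinates spreads given data over
$N$ unit intervals, on each of which they have size $\eps=o(N^{-1/2})$ (Section
\ref{global}).
\item In normal coordinates on $\M$ the equation is cubic, and moving the center
of the coordinates also produces only a cubic error. So data of size $\eps$ on
every unit interval survive for a time of order $\eps^{-2}\gg N$ (Section
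\ref{life-proof}).
\end{itemize}
The argument runs directly at each regularity $s$, so no separate persistence
theory is needed.

Each step has antecedents. Product spaces in null coordinates are used in
\cite{KT,MNT}, and projective tensor algebras are classical \cite{Var}.
Conformal invariance is used in \cite{KT} to prove scattering. Cutting an
interval according to a superadditive function is a standard device for rough
differential equations \cite{Lyons}, and Lemma \ref{spread} is a variant of the
embedding of $H^s$ in the paths of finite $1/s$-variation \cite{FV}. Removing
quadratic terms in order to lengthen the lifespan is the idea of normal forms
\cite{Shatah}.

\section{Local existence and uniqueness theory}\label{local}

Fix $s>1/2$, and write $X=X^s$, $\D=\D^s$. Intervals are bounded and open. We
write $A\lesssim B$ for $A\le CB$. The space $H^\sigma(I)$ consists of
restrictions of elements of $H^\sigma(\R)$, with the quotient norm. This norm is
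Hilbertian and translation invariant, and for vector-valued functions we sum the
squares over the components. Put $[a]_I=\|a^{(s)}\|_{L^2(I)}$ if $s$ is an
integer, and
\[
[a]_I^2=\int_I\int_I\frac{|a^{(k)}(x)-a^{(k)}(y)|^2}{|x-y|^{1+2\theta}}\,dx\,dy
\qquad\text{if } s=k+\theta,\quad k\in\mathbf Z,\quad 0<\theta<1.
\]

We use the following textbook facts (see e.g.\ \cite[Chapter 1]{LM}). The
$H^\sigma(I)$ norm is controlled by the norms on the members of a fixed finite
cover of $I$ by open subintervals. The space $H^s(I)$ embeds in $C(\bar I)$,
differentiation maps it onto $H^{s-1}(I)$, and for $x_0\in\bar I$
\begin{gather}
\|a\|_{H^s(I)}\sim|a(x_0)|+\|a'\|_{H^{s-1}(I)}\sim\|a\|_{L^2(I)}+[a]_I,\label{norms}\\
\|ab\|_{H^\sigma(I)}\lesssim\|a\|_{H^s(I)}\|b\|_{H^\sigma(I)},\qquad \sigma\in\{s,s-1\},\label{prod}
\end{gather}
with constants depending on $s$ and $|I|$. (For \eqref{prod}, note that
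$H^s(\R)$ is an algebra. It therefore acts on $H^{-s}(\R)$ by duality, and on
$H^{s-1}(\R)$ by interpolation, since $s-1>-s$.) If $\lambda$ is an affine map of
a fixed interval $I_0$ onto $I$ and $c$ is a constant, then \eqref{norms} and a
change of variables give, uniformly in $I$,
\begin{equation}\label{scale}
\|a\circ\lambda-c\|_{H^s(I_0)}\lesssim\sup_I|a-c|+|I|^{s-1/2}[a]_I .
\end{equation}

\begin{lemma}\label{linear}
Let $Q=I\times J$ be a rectangle in the $(u,v)$ plane, $X=X(Q)$, and
$Y=H^{s-1}(I)\,\widehat\otimes\,H^{s-1}(J)$.
\begin{enumerate}
\item[(i)] The product is bounded from $X\times X$ to $X$ and from $X\times Y$
to $Y$. Also $\|\phi_{uv}\|_Y\lesssim\|\phi\|_X$ and
$\|\phi_u\psi_v\|_Y\lesssim\|\phi\|_X\|\psi\|_X$.
\item[(ii)] Let $B$ be an interval. For those $t$ such that the segment
$\{(x,t):x\in B\}$ lies in $Q$, we have $\|\phi[t]\|_{\D(B)}\lesssim\|\phi\|_X$,
and $\phi[t]\in\D(B)$ is continuous in $t$.
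\item[(iii)] If $I=J$, $F\in Y$ and $(f,g)\in\D(I)$, then the problem
$\phi_{uv}=F$, $\phi[0]=(f,g)$ has exactly one solution in $X$, and
$\|\phi\|_X\lesssim\|(f,g)\|_{\D(I)}+\|F\|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to define each operation and prove each bound on products, and then
to sum. The result does not depend on the series chosen, because the projective
tensor product of two Hilbert spaces (the trace class) injects into their
Hilbert tensor product.

On products, (i) is \eqref{prod} in each variable. Part (ii) follows from
\eqref{prod} and the continuity of translations, since $\phi=a(u)b(v)$ has
\[
\phi[t]=\big(a(x+t)b(x-t),\ a'(x+t)b(x-t)-a(x+t)b'(x-t)\big).
\]

In (iii), the solution with $F=0$ is $S(f,g)=a_+(u)+a_-(v)$, where
$2a_\pm'=f'\pm g$ and $a_++a_-=f$. A product in $Y$ can be written
$F=a'(u)b'(v)$, with $a,b$ vanishing at an endpoint of $I$. Let $c$ be the
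primitive of $a'b$ which vanishes there. Then
\[
\phi=(a(u)-a(v))\,b(v)-c(u)+c(v)
\]
has $\phi_u=a'(u)(b(v)-b(u))$ and $\phi_v=(a(u)-a(v))b'(v)$. Hence $\phi_{uv}=F$
and $\phi[0]=0$. By \eqref{norms} and \eqref{prod},
$\|\phi\|_X\lesssim\|a'\|_{H^{s-1}}\|b'\|_{H^{s-1}}$. Finally, a solution of
$\phi_{uv}=0$ in $X$ has the form $a(u)+b(v)$ with $a,b\in H^s$. If its data
vanish then $a+b=0$ and $a'=b'$, so $\phi=0$.
\end{proof}

Since $X$ and $H^s(I)$ are Banach algebras, small elements can be substituted in
the Taylor series of a bounded holomorphic function. The resulting map is
Lipschitz and obeys Taylor's formula in norm, with constants controlled by the
radius and the bound.

A \emph{diamond} is an open square $I\times J$ in the $(u,v)$ plane. Its
\emph{base} is the diagonal on which $t$ is constant. Let $Q_0=(0,2)^2$, the
diamond with base $\{0<x<2,\ t=0\}$.

\begin{lemma}[Small data]\label{small}
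Let $\Gamma$ be holomorphic and bounded by $\Lambda$ on the complex ball
$|y|<r$. The following hold on $Q_0$, with constants and smallness conditions
depending only on $s,m,r,\Lambda$.
\begin{enumerate}
\item[(i)] Any two solutions which are small in $X$ satisfy
$\|\phi-\psi\|_X\lesssim\|\phi[0]-\psi[0]\|_\D$.
\item[(ii)] If $\|(f,g)\|_\D\le\eps$ with $\eps$ small, then \eqref{wm} has a
solution with $\|\phi\|_X\lesssim\eps$. If $\Gamma(0)=0$, then
$\|\phi-S(f,g)\|_X\lesssim\eps^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{linear}(i), $\mathcal N(\phi)=\Gamma(\phi)(\phi_u,\phi_v)$ satisfies
\[
\|\mathcal N(\phi)-\mathcal N(\psi)\|_Y\lesssim(\|\phi\|_X+\|\psi\|_X)\|\phi-\psi\|_X
\]
for small $\phi,\psi$. If $\Gamma(0)=0$ then also
$\|\mathcal N(\phi)\|_Y\lesssim\|\phi\|_X^3$. Now apply Lemma \ref{linear}(iii)
and the contraction mapping theorem.
\end{proof}

Large solutions are small at small scales. For a diamond $Q$, let $\phi^Q$ be
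$\phi|_Q$ carried to $Q_0$ by a translation and a dilation; these preserve the
equation. If $\phi$ is in $X$ near a point $z$, then
\begin{equation}\label{shrink}
\|\phi^Q-\phi(z)\|_{X(Q_0)}\to0\qquad\text{as }\ \sup_{z'\in Q}|z'-z|\to0.
\end{equation}
Indeed, by \eqref{scale} the contribution of each term $a_k(u)b_k(v)$ tends to
zero and is $O(\|a_k\|_{H^s}\|b_k\|_{H^s})$, so dominated convergence applies.

It follows that composition with an analytic map acts continuously on $X_\loc$,
and similarly on $H^s_\loc$. The chain rule extends from smooth functions by
density. So the class $X_\loc$, the equation and the Cauchy data do not depend on
the chart, and \eqref{wm} is equivalent to \eqref{sphere} for maps into the
sphere. From now on, \emph{solution} means solution in $X_\loc$.

\begin{lemma}[Uniqueness and continuous dependence]\label{unique}
Let $\phi,\psi,\phi_n$ be solutions on a diamond $\Omega$.
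\begin{enumerate}
\item[(i)] If $\phi$ and $\psi$ have the same data on the base, then $\phi=\psi$.
\item[(ii)] If the data of $\phi_n$ on the base converge to those of $\phi$ in
$\D_\loc$, then $\phi_n\to\phi$ in $X_\loc(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the base on $t=0$, and fix a smaller concentric diamond $\Omega'$.

(i) We claim that for some $\ell>0$ the assertion holds on every diamond
$Q\subset\Omega'$ with base shorter than $\ell$. By compactness it is enough to
consider $Q$ close to a given $z\in\overline{\Omega'}$. If $\phi(z)\ne\psi(z)$,
the data on the base of $Q$ differ and there is nothing to prove. Otherwise take
a chart centered at the common value, and use \eqref{shrink} and Lemma
\ref{small}(i).

Now suppose that the data agree on the segment $\Omega'\cap\{t=t_0\}$, where
$t_0\ge0$. The small diamonds whose closed bases lie in this segment cover
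$\Omega'\cap\{t_0\le t<t_0+\ell/2\}$. So we can advance through $\Omega'$ in
steps of length $\ell/4$. Negative times are treated in the same way.

(ii) By \eqref{shrink}, $\phi^Q$ is as small as we wish in a chart centered at
$\phi(z)$ when $Q$ is close to $z$. Suppose that the data converge near the
closed base of such a $Q$. For large $n$, part (i) identifies $\phi_n^Q$ with
the small solution of Lemma \ref{small}(ii). Hence $\phi_n\to\phi$ in $X(Q)$ by
Lemma \ref{small}(i). We now advance in steps as before, using Lemma
\ref{linear}(ii) to get convergence of the data at each new time.
\end{proof}

This lemma uses only the analyticity of $\Gamma$. It therefore also gives
uniqueness for \eqref{sphere} among maps into $\R^{m+1}$.

\section{Global existence in $H^s$: reduction to a lifespan bound}\label{global}

In this section and the next, $\M$ is uniformly analytic, and constants depend
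only on $s$ and $\M$.

For $p\in\M$ let $\kappa_p=\exp_p^{-1}$ be normal coordinates at $p$, with
$T_p\M$ identified isometrically with $\R^m$. In this chart the metric $h_p$ and
the Christoffel symbols $\Gamma_p$ satisfy
\begin{equation}\label{normal}
h_p(y)=\mathrm{Id}+O(|y|^2),\qquad \Gamma_p(y)=O(|y|).
\end{equation}
There are $r,\Lambda>0$, independent of $p$ and $q$, with the following
properties.
\begin{enumerate}
\item[(N1)] $\kappa_p$ is a chart on the geodesic ball of radius $2r$ about $p$,
and $h_p,\Gamma_p$ extend holomorphically to $|y|<2r$ with bound $\Lambda$. In
particular \eqref{normal} is uniform in $p$.
\item[(N2)] If $\dist(p,q)<r$, then $\kappa_q\circ\kappa_p^{-1}$ extends
holomorphically to $|y|<r$ with bound $\Lambda$.
\end{enumerate}
To see this, work in the chart at $p$ supplied by uniform analyticity. There the
geodesic equation has bounded holomorphic coefficients on $|y|<r_0/2$. So the map
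$(y,\xi)\mapsto(y,\exp_y\xi)$ is holomorphic and bounded on a complex ball of
fixed radius. Its differential at the origin is $(y,\xi)\mapsto(y,y+\xi)$, so by
Cauchy's estimates and the inverse function theorem it has a bounded holomorphic
inverse on a smaller fixed ball. Since $h$ and $h^{-1}$ are bounded, (N1) and
(N2) follow.

We measure the data on each unit interval in normal coordinates centered on the
data themselves.

\begin{definition}\label{E-def}
If $w$ is a vector field along $f:J\to\M$, let $\|w\|_{J,p}$ be its $H^{s-1}(J)$
norm in the chart $\kappa_p$, or $\infty$ if $f(J)$ leaves that chart. For data
on an interval $B$, put
\[
E_B(f,g)=\sup_{J=(x,x+1)\subset B}\ \max_\pm\ \|f'\pm g\|_{J,f(x)}.
\]
\end{definition}

\begin{theorem}[Lifespan]\label{life}
There is $c>0$ such that, if $N\ge2$ is an integer and
$N\,E_{(0,N)}(f,g)^2\le c$, then \eqref{wm} has a solution on the diamond
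$(0,N)^2$.
\end{theorem}

We postpone the proof to Section \ref{life-proof}, and first deduce Theorem
\ref{main}. The next lemma lets us meet the hypothesis with arbitrary data.

\begin{lemma}\label{spread}
Let $a\in H^s(B)$ be vector-valued and let $\eta>0$. There are an integer
$N\ge2$ and an increasing piecewise affine bijection $\rho:(0,N)\to B$, with
slopes at most $\eta$, such that
\[
\|(a\circ\rho)'\|_{H^{s-1}(J)}\le\eta N^{-1/2}
\]
for every unit interval $J\subset(0,N)$. If $s\ge1$ then $\rho$ can be taken
affine.
\end{lemma}

\begin{proof}
If $s\ge1$, take $N\ge|B|$ and $\rho$ affine, and write $I=\rho(J)$, so that
$|I|=|B|/N$. By \eqref{scale} and Cauchy--Schwarz,
\[
\|(a\circ\rho)'\|_{H^{s-1}(J)}\lesssim|I|^{1/2}\big(\|a'\|_{L^2(I)}+[a]_I\big).
\]
The last factor tends to zero as $N\to\infty$, uniformly in $J$, by absolute
continuity of the integral.

Now let $1/2<s<1$. The function $\mu(I)=|I|+[a]_I^2$ is superadditive on disjoint
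intervals and continuous in the endpoints. Given a small $\delta>0$, cut $B$ from
left to right into intervals $I_1,\dots,I_N$ with $\mu(I_k)=\delta$ for $k<N$ and
$\mu(I_N)\le\delta$. Then $2\le N\le1+\mu(B)/\delta$. Let $\rho$ map $(k-1,k)$
affinely onto $I_k$. Its slopes are at most $\delta$, and
\[
[a\circ\rho]_{(k-1,k)}=|I_k|^{s-1/2}[a]_{I_k}\le\delta^{s}.
\]
To cross a break point, let $b\in H^s(-1,1)$ with $b(0)=0$. By Hardy's
inequality,\footnote{For smooth $b$ with $b(0)=0$, the finite quantity
$A=\|x^{-s}b\|_{L^2(0,1)}$ satisfies
$A\le\|x^{-s}(b(x)-b(\theta x))\|_{L^2(0,1)}+\theta^{s-1/2}A$. Averaging over
$0<\theta<1/2$ and using Cauchy--Schwarz gives $A\le[b]_{(0,1)}+2^{1/2-s}A$. So
$A\lesssim[b]_{(0,1)}$, and the general case follows by density.}
\[
\int_{-1}^0\int_0^1\frac{|b(x)-b(y)|^2}{|x-y|^{1+2s}}\,dx\,dy
\lesssim\int_{-1}^1\frac{|b(x)|^2}{|x|^{2s}}\,dx
\lesssim[b]_{(-1,0)}^2+[b]_{(0,1)}^2 .
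\]
Hence $[a\circ\rho]_J\lesssim\delta^s$ for every unit interval $J\subset(0,N)$.
Subtracting the mean over $J$ and using \eqref{norms}, we get
$\|(a\circ\rho)'\|_{H^{s-1}(J)}\lesssim\delta^s$. Since $s>1/2$, we have
$N^{1/2}\delta^s\to0$ as $\delta\to0$.
\end{proof}

The equation is invariant under $(u,v)\mapsto(\rho(u),\rho(v))$. Let us verify
this at our regularity. Composition with $\rho$ is an isomorphism between the
$H^s$ spaces of corresponding intervals: this is clear if $\rho$ is affine, and
for $s<1$ it follows from \eqref{norms} because $\rho$ is bi-Lipschitz. So
$\rho^*(a')=(a\circ\rho)'$ defines an isomorphism of the $H^{s-1}$ spaces. We have
\[
\rho^*(bw)=(b\circ\rho)\,\rho^*w\qquad(b\in H^s,\ w\in H^{s-1}),
\]
by the chain rule for smooth $b,w$ and then by density. Checking on products
$a(u)b(v)$, we see that the substitution preserves $X_\loc$, that it transforms
both sides of the equation by $\rho^*\otimes\rho^*$, and that it changes the data
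on $u=v$ into
\[
(\tilde f,\tilde g)=(f\circ\rho,\rho^*g).
\]
Thus solutions on $B\times B$ with data $(f,g)$ correspond to solutions on
$(0,N)^2$ with data $(\tilde f,\tilde g)$.

\begin{proof}[Proof of Theorem \ref{main} for uniformly analytic $\M$]
It suffices to construct a solution on $B\times B$ for every interval $B$. By
Lemma \ref{unique} these solutions then fit together into a unique global
solution, which depends continuously on the data in $X_\loc$. The assertions
about $C(\R;\D_\loc)$ follow from Lemma \ref{linear}(ii). For persistence of
regularity, apply the theorem with $s'$ in place of $s$ and use uniqueness in
$X^s_\loc$.

Cover $\bar B$ by finitely many intervals $U_j$ such that $f(\bar U_j)$ lies
within distance $r/2$ of a point $p_j\in f(\bar B)$. Choose
$a_j^\pm\in H^s(\R)$ whose derivative on $U_j$ is $f'\pm g$, written in the chart
$\kappa_{p_j}$. Apply Lemma \ref{spread} to the vector $a$ made up of all the
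$a_j^\pm$. Let $J=(x,x+1)\subset(0,N)$. If $\eta$ is small then $\rho(J)$ lies in
some $U_j$, and so
\[
\|\tilde f'\pm\tilde g\|_{J,p_j}\le\eta N^{-1/2}.
\]
By \eqref{norms}, $\kappa_{p_j}\circ\tilde f$ is within $O(\eta)$ in $H^s(J)$ of a
constant of length at most $r/2$. By (N2), the Jacobian of the transition to the
chart $\kappa_{\tilde f(x)}$, evaluated along $\tilde f$, is therefore $O(1)$ in
$H^s(J)$. Now \eqref{prod} gives
\[
N\,E_{(0,N)}(\tilde f,\tilde g)^2\lesssim\eta^2 .
\]
For small $\eta$, Theorem \ref{life} gives a solution on $(0,N)^2$, and hence one
on $B\times B$.
\end{proof}

\section{Proof of Theorem \ref{life}}\label{life-proof}

We show that $E$ grows by only $O(E^3)$ in half a unit of time. The geometry
enters through \eqref{normal} alone.

\begin{lemma}[Change of center]\label{center}
Let $J$ be a unit interval and let $\eps$ be small. If $\dist(p,q)\le\eps$ and
$\|\kappa_p\circ f\|_{H^s(J)}\le\eps$, then every vector field $w$ along $f$
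satisfies
\[
\|w\|_{J,q}\le(1+C\eps^2)\|w\|_{J,p}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\kappa_q\circ\kappa_p^{-1}$ and $A=\tau'(0)$, and note that
$|\tau(0)|\le\eps$. As $\tau$ is an isometry from $h_p$ to $h_q$, \eqref{normal}
gives
\[
|\xi|^2=h_q(\tau(0))(A\xi,A\xi)\ge(1-C\eps^2)|A\xi|^2 .
\]
So $A$ has operator norm at most $1+C\eps^2$ on $\R^m$, and hence also on the
Hilbert space $H^{s-1}(J;\R^m)$. Next, $t\mapsto\tau(t\xi)$ is a geodesic of
$h_q$, so
\[
\tau''(0)(\xi,\xi)=-\Gamma_q(\tau(0))(A\xi,A\xi)=O(\eps|\xi|^2).
\]
Put $y=\kappa_p\circ f$. By (N2) and Taylor's formula in $H^s(J)$,
\[
\|\tau'(y)-A\|_{H^s(J)}\lesssim|\tau''(0)|\,\|y\|_{H^s(J)}+\|y\|_{H^s(J)}^2\lesssim\eps^2 .
\]
The change of chart multiplies $w$ by $\tau'(y)$, so the claim follows from
\eqref{prod}.
\end{proof}

\begin{lemma}[Almost conservation]\label{step}
If $E_{(0,2)}(f,g)\le\eps$ with $\eps$ small, then \eqref{wm} has a solution which
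lies in $X(Q_0)$ in the chart $\kappa_{f(0)}$, and
\[
E_{(1/2,\,3/2)}(\phi[1/2])\le\eps+C\eps^3 .
\]
\end{lemma}

\begin{proof}
Write $p=f(0)$ and $J_x=(x,x+1)$ for $x\in\{0,\frac12,1\}$. In the chart
$\kappa_{f(x)}$ the curve $f$ vanishes at $x$ and has
$\|f'\|_{H^{s-1}(J_x)}\le\eps$. So its $H^s(J_x)$ norm is $O(\eps)$ by
\eqref{norms}. In particular $f([0,2])$ has diameter $O(\eps)$, and Lemma
\ref{center} gives
\begin{equation}\label{common}
\|f'\pm g\|_{J_x,p}\le\eps+C\eps^3 .
\end{equation}

We now work in the chart $\kappa_p$. The three intervals $J_x$ cover $(0,2)$ and
$f(0)=0$, so $\|(f,g)\|_{\D(0,2)}\lesssim\eps$. Since $\Gamma_p(0)=0$, Lemma
\ref{small} gives a solution with
\[
\|\phi\|_X\lesssim\eps,\qquad \|\phi-S(f,g)\|_X\lesssim\eps^3 .
\]
The free solution merely translates $f'\pm g$:
\[
(\partial_x\pm\partial_t)S(f,g)(x,t)=(f'\pm g)(x\pm t).
\]
The translates of $J_{1/2}$ by $\pm\frac12$ are $J_1$ and $J_0$. So
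\eqref{common} and Lemma \ref{linear}(ii) show that at time $t=\frac12$
\[
\|\phi_x\pm\phi_t\|_{J_{1/2},p}\le\eps+C\eps^3,\qquad
\|\phi\|_{H^s(J_{1/2})}\lesssim\eps .
\]
A second use of Lemma \ref{center} moves the center from $p$ to the value of
$\phi$ at $x=t=\frac12$, and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
Let $\eps=E_{(0,N)}(f,g)$, which is small because $N\eps^2\le c$. Put
$B_k=(k/2,N-k/2)$. Suppose that $0\le k\le N-2$, and that we have data on $B_k$ at
time $k/2$ whose size $E_k$, in the sense of Definition \ref{E-def}, is at most
$2\eps$.

Apply Lemma \ref{step} on every subinterval of $B_k$ of length $2$. Two of the
resulting diamonds meet in the diamond over the intersection of their bases, so
the solutions agree there by Lemma \ref{unique}. Together they define a solution
$\phi_k$ on the part $|t-k/2|<1$ of the diamond with base $B_k\times\{k/2\}$.
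Take its Cauchy data on $B_{k+1}$ at time $(k+1)/2$ as the next data. Every unit
interval in $B_{k+1}$ is the middle half of an interval of length $2$ in $B_k$.
Hence
\[
E_{k+1}\le E_k+CE_k^3\le E_k+8C\eps^3 .
\]
If $c\le1/(8C)$, it follows inductively that
$E_{k+1}\le\eps+8CN\eps^3\le2\eps$, so the construction continues.

By Lemma \ref{unique}, $\phi_k$ and $\phi_{k+1}$ agree near
$B_{k+1}\times\{(k+1)/2\}$. So we obtain a solution by using $\phi_k$ for
$k/2\le t\le(k+1)/2$, and $\phi_{N-2}$ for all $t\ge(N-2)/2$. This last piece
reaches the top of the diamond $(0,N)^2$. Negative times follow by replacing $g$
with $-g$, which does not change $E$.
\end{proof}

\section{Complete targets, and other function spaces}\label{complements}

\subsection*{Complete targets}
Let $s\ge1$, and let $\M$ be analytic and complete. Section \ref{local} needs no
change, and (N1), (N2) hold uniformly for $p,q$ in any compact set $K$. In
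Sections \ref{global} and \ref{life-proof}, every chart is centered at a value of
the data or of the part of the solution already constructed. So to finish the
proof of Theorem \ref{main} we need only find, given $B$, a compact $K$ which
contains all these values in advance.

Let $\phi$ be a solution on the part $0\le t\le t_0$ of $B\times B$. As $s\ge1$,
$\phi_u$ is locally in $L^2_uH^1_v$. The equation says that $\phi_u$ is parallel
along almost every line $u=\mathrm{const}$. This gives Pohlmeyer's law
\cite{Pohl},
\[
|\phi_u|_h(u,v)=\tfrac12|f'+g|_h(u).
\]
Integrating in $u$, we find that $\phi(u,v)$ is within distance
$L=\frac12\int_B|f'+g|_h\,dx$ of $f(v)$. The same holds for negative times, and
$L$ is unchanged by $\rho$. We take for $K$ the closed $L$-neighborhood of
$f(\bar B)$, which is compact by completeness.

\subsection*{Data in $H^s$ on the whole line}
Suppose that near each end of $\R$ the data belong to $H^s\times H^{s-1}$ in some
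chart $\kappa_p$. Fix $T>0$, and put $I_j=((j-2)T,(j+2)T)$ and
$I_j'=((j-1)T,(j+1)T)$. For large $|j|$ the data are small on $I_j$, and so are
all data close to them in $\D(\R)$. For two such solutions, Lemmas
\ref{linear}(ii), \ref{small} and \ref{unique} give, after rescaling,
\[
\sup_{|t|\le T}\|\phi[t]-\psi[t]\|_{\D(I_j')}\le C_T\|\phi[0]-\psi[0]\|_{\D(I_j)}.
\]
The same holds with $\psi\equiv p$. Square and sum over these $j$, and use Theorem
\ref{main} on the remaining bounded interval. This shows that
$\phi[\cdot]\in C([-T,T];\D(\R))$, with continuous dependence on the data.

\subsection*{The spaces $H^{s,\delta}$}
The solutions in \cite{KT} lie locally in $H^{s,s}=H^s_uH^s_v$, the Hilbert tensor
product. Their uniqueness class is a space $H^{s,\delta}$ which lies between
$H^s_uH^s_v$ and $H^\delta_uH^\delta_v$, where $3/4<\delta\le s$. Both properties
follow from Theorem \ref{main} and the local inclusions
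\[
X^s\subset H^s_uH^s_v,\qquad
H^\delta_uH^\delta_v\subset X^\sigma\quad\text{for }\ \tfrac12<\sigma<\delta-\tfrac14 .
\]
The first is the triangle inequality. For the second, cut $\phi$ off, expand it in
a double Fourier series, and let $\phi_{jk}$ be the part with frequencies of size
$2^j$ in $u$ and $2^k$ in $v$, where $j,k\ge0$. Its coefficient matrix has rank
$O(2^{\min(j,k)})$. So its trace norm is at most $C2^{(j+k)/4}$ times its
Hilbert--Schmidt norm, and
\[
\|\phi_{jk}\|_{X^\sigma}\lesssim2^{(j+k)(\sigma+\frac14-\delta)}\|\phi\|_{H^\delta_uH^\delta_v},
\]
which is summable. Products and Cauchy data have the same meaning in both spaces,
since smooth functions are dense. Thus a solution which is locally in
$H^{s,\delta}$ is a solution in $X^\sigma_\loc$, and it equals ours by Lemma
\ref{unique} with $\sigma$ in place of $s$.

\end{document}
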